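\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{property}[equation]{}
\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\One}{\mathbf{1}}

\title[Products of partial normal subgroups via Sylow's theorem]{Products of partial normal subgroups\\ via Sylow's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Henke's theorem that the set of partial normal subgroups of a locality is closed under products. Beyond the basic rules for conjugation in a locality, it needs only Sylow theory in finite groups. It uses neither quotient localities nor the special case due to Chermak.
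\end{abstract}

\maketitle

\section{Introduction}

\textbf{Keywords:} Localities; partial normal subgroups; fusion systems.

\smallskip

\textbf{Subject classification:} 20N99, 20D20

\bigskip

A locality is a finite set with a partially defined multiplication whose domain is controlled by subgroups of a $p$-group $S$. The notion goes back to Chermak's work on centric linking systems \cite{Chermak:2013}, and its general theory is developed in \cite{Chermak:I}. One of the basic results of this theory is the theorem of Henke \cite{Henke:2015} on products of partial normal subgroups. Through the correspondence of Chermak and Henke \cite{Chermak/Henke}, it leads to products of normal subsystems of saturated fusion systems. Our purpose is to derive this theorem directly from the first properties of localities.

\smallskip

To state it, let $(\L,\Delta,S)$ be a locality with product $\Pi\colon\D\rightarrow\L$; the definitions are recalled in Section~\ref{Localities}. For subsets $\N_1,\dots,\N_l$ of $\L$, put
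$$\N_1\cdots\N_l:=\{\Pi(w)\colon w\in\D\cap(\N_1\times\dots\times\N_l)\}.$$

\begin{Th}[{Henke \cite[Theorem~1]{Henke:2015}}]\label{Main}
Any two partial normal subgroups $\M$ and $\N$ of a locality $(\L,\Delta,S)$ have the following properties.
\begin{itemize}
\item[(a)] $\M\N=\N\M$, and this set is a partial normal subgroup of $\L$.
\item[(b)] $(\M\N)\cap S=(\M\cap S)(\N\cap S)$.
\item[(c)] Each $g\in\M\N$ is the product of a word $(m,n)\in\D\cap(\M\times\N)$ with $S_g=S_{(m,n)}$.
\end{itemize}
\end{Th}

Here $S_g$ consists of the elements of $S$ whose conjugate under $g$ is defined and lies in $S$. For a word $w$, the set $S_w$ consists of the elements of $S$ which can be conjugated by the entries of $w$, one after the other, without leaving $S$. Part (c) allows one to pass to any number of factors.

\begin{Th}[{Henke \cite[Theorem~2]{Henke:2015}}]\label{Main2}
If $\N_1,\dots,\N_l$ are partial normal subgroups of a locality $(\L,\Delta,S)$, then so is $\N:=\N_1\cdots\N_l$. Furthermore:
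\begin{itemize}
\item[(a)] $\N=(\N_1\cdots\N_k)(\N_{k+1}\cdots\N_l)$ whenever $1\leq k<l$.
\item[(b)] $\N$ does not depend on the order of the factors.
\item[(c)] Each $g\in\N$ is the product of a word $w\in\D\cap(\N_1\times\dots\times\N_l)$ with $S_g=S_w$.
\end{itemize}
\end{Th}

Chermak \cite[Theorem~5.1, Lemma~5.2]{Chermak:I} treated the case of Theorem~\ref{Main} in which $\M$ normalizes $\N\cap S$ and $\N$ normalizes $\M\cap S$. Henke applies this case in $\L/(\M\cap\N)$ and lifts the conclusion to $\L$. Her proof therefore also rests on the theory of $\uparrow$-maximal elements, Stellmacher's Splitting Lemma, the partition into maximal cosets, the construction of quotient localities and the correspondence of partial subgroups. Chermak and Gonzalez \cite[Section~6]{Chermak/Gonzalez} follow the same route for discrete localities.

\smallskip

The proof below assumes none of these results. Its key step, \ref{Sylow}, says that a $p$-subgroup of $\M S\cap\N S$ which normalizes a member of $\Delta$ can be conjugated into $S$ by an element $k$ of $\M\cap\N$. Such an element turns a factorization $g=mn$ into another one, $g=(mk)(k^{-1}n)$, and in this way $S_{(m,n)}$ can be enlarged until it equals $S_g$. So we obtain Theorem~\ref{Main}(c) first, and deduce (a) and (b) afterwards.

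\smallskip

Several ingredients are taken from earlier work. The facts in \ref{NS} are essentially in \cite[Sections~3 and~4]{Chermak:I}, as is the device of moving elements of $\N$ past elements which normalize $\N\cap S$. Statement \ref{Sylow} refines Chermak's Sylow theorem for localities \cite[Section~2]{Chermak:I}, and its proof adapts the induction familiar from Alperin's fusion theorem; compare also \cite[Lemma~3.8]{Chermak/Henke}. An extremal choice of a factorization already occurs in \cite[Lemma~5.2]{Chermak:I}. The deductions of Theorem~\ref{Main}(b) and of Theorem~\ref{Main2} follow \cite{Henke:2015}. We give all of these arguments in full.

\smallskip

Section~\ref{Localities} contains the definitions and the only results on localities that we quote. Section~\ref{SylowSection} contains the key step, and the last two sections prove the theorems.

\section{Partial groups and localities}\label{Localities}

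Let $\W(\L)$ denote the set of words in a set $\L$, and let $\circ$ denote concatenation. A \textit{partial group} \cite[Definition~1.1]{Chermak:I} is a non-empty set $\L$ with an involutory bijection $f\mapsto f^{-1}$ and a map $\Pi\colon\D\rightarrow\L$, where $\L\subseteq\D\subseteq\W(\L)$ and $\Pi$ is the identity on $\L$, subject to the following rules:
\begin{itemize}
\item If $u\circ v\in\D$, then $u,v\in\D$.
\item If $u\circ v\circ w\in\D$, then $u\circ(\Pi(v))\circ w$ lies in $\D$ and has the same product.
\item If $w\in\D$, then $w^{-1}\circ w$ lies in $\D$ and has product $\One:=\Pi(\emptyset)$.
\end{itemize}
Here $(f_1,\dots,f_r)^{-1}:=(f_r^{-1},\dots,f_1^{-1})$. We abbreviate $\Pi(f_1,\dots,f_r)$ to $f_1\cdots f_r$. Once a word $w$ is known to lie in $\D$, its product can be computed as in a group, by bracketing and by cancelling segments $(f,f^{-1})$, and $\Pi(w^{-1})=\Pi(w)^{-1}$; see \cite[Lemma~1.4]{Chermak:I}. The conjugate $x^f:=f^{-1}xf$ is defined when $(f^{-1},x,f)\in\D$.

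\smallskip

A non-empty subset $\H$ of $\L$ is a \textit{partial subgroup} if it is closed under inversion and under products of words in $\D\cap\W(\H)$. By the rules above, it is enough to check words of length two. A partial subgroup $\H$ is a \textit{subgroup} if $\W(\H)\subseteq\D$, in which case it is a group. It is a \textit{partial normal subgroup} if $x^f\in\H$ whenever $x\in\H$, $f\in\L$ and $x^f$ is defined. The notation $P^f$ for a subset $P$ presupposes that $x^f$ is defined for all $x\in P$, and $N_\H(P):=\{f\in\H\colon P^f=P\}$.

\begin{definition}
Let $\L$ be a finite partial group, $S$ a $p$-subgroup of $\L$, and $\Delta$ a set of subgroups of $S$ with $S\in\Delta$. The triple $(\L,\Delta,S)$ is a \textbf{locality} provided that:
\begin{itemize}
\item[(L1)] No $p$-subgroup of $\L$ contains $S$ properly.
\item[(L2)] $\D$ consists of the words $(f_1,\dots,f_r)$ which admit $P_0,\dots,P_r\in\Delta$ with $P_{i-1}^{f_i}=P_i$ for all $i$.
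\item[(L3)] $\Delta$ contains each subgroup of $S$ which contains $P^f$ for some $P\in\Delta$ and $f\in\L$.
\end{itemize}
In (L2), the word is said to lie in $\D$ via $P_0,\dots,P_r$, or simply via $P_0$.
\end{definition}

\textbf{In everything that follows, $(\L,\Delta,S)$ is a locality.}

\smallskip

By (L3), $\Delta$ is closed under passing to overgroups in $S$. The next facts will often be used without comment.

\begin{property}[Rules for conjugation]\label{Basic}
Let $P\in\Delta$, $f\in\L$ and $w=(f_1,\dots,f_r)\in\W(\L)$.
\begin{itemize}
\item[(a)] $S_w$ is a subgroup of $S$, and it belongs to $\Delta$ precisely when $w\in\D$. In particular, $S_f\in\Delta$.
\item[(b)] $N_\L(P)$ is a subgroup of $\L$. If $P\leq S_f$, then $P^f\in\Delta$, and conjugation by $f$ is defined on $N_\L(P)$ and is an isomorphism onto $N_\L(P^f)$. Its inverse is conjugation by $f^{-1}$.
\item[(c)] If $w\in\D$ via $P$, then $x^{\Pi(w)}=(\cdots(x^{f_1})^{f_2}\cdots)^{f_r}$ for all $x\in N_\L(P)$. In particular, $S_w\leq S_{\Pi(w)}$ for all $w\in\D$.
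\end{itemize}
\end{property}

\begin{proof}
See Lemmas~1.6(c) and~2.3, Proposition~2.6 and Corollary~2.7 of \cite{Chermak:I}.
\end{proof}

Let us call a word $w$ \textit{tight} if $w\in\D$ and $S_w=S_{\Pi(w)}$.

\begin{property}\label{Tight}
\begin{itemize}
\item[(a)] Let $w$ be tight. Then $w^{-1}$ is tight. If $v'$ arises from $v\in\D$ by substituting $w$ for an entry equal to $\Pi(w)$, then $S_{v'}=S_v$, $v'\in\D$ and $\Pi(v')=\Pi(v)$.
\item[(b)] If $(f,g)\in\D$, then $S_{(f,g)}=S_f\cap S_{fg}$. So $(f,g)$ is tight if and only if $S_{fg}\leq S_f$.
\item[(c)] Let $s\in S$. A word in $\D$ remains in $\D$ if $s$ is attached at either end, or if $(s^{-1},s)$ is inserted anywhere. Moreover, $(f,s)$ is tight for all $f\in\L$.
\end{itemize}
\end{property}

\begin{proof}
(a) By \ref{Basic}(c), conjugation by $\Pi(w)$ and successive conjugation by the entries of $w$ give the same partially defined map from $S$ to $S$. The inverse maps then agree as well. So $w^{-1}$ is tight and $S_{v'}=S_v\in\Delta$. Hence $v'\in\D$, and bracketing gives $\Pi(v')=\Pi(v)$.

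(b) The group $P:=S_f\cap S_{fg}$ contains $S_{(f,g)}$, so $P\in\Delta$. The word $(f^{-1},fg)$ lies in $\D$ via $P^f$ and has product $\Pi(f^{-1},f,g)=g$. Thus $P^f\leq S_g$, and so $P\leq S_{(f,g)}$.

(c) The first claim holds by (L2), as $\Delta$ is closed under conjugation in $S$. The second follows from (b), since $S_{fs}=S_{(fs,s^{-1})}\leq S_f$.
\end{proof}

\section{Partial normal subgroups and Sylow's theorem}\label{SylowSection}

\textbf{In this section and the next, $\M$ and $\N$ are partial normal subgroups of $\L$, and $T:=\N\cap S$.}

\smallskip

Note that $T\unlhd S$. For a finite group $G$, the subgroup generated by the $p'$-elements is denoted by $O^p(G)$. We use repeatedly that a proper subgroup of a finite $p$-group is proper in its normalizer.

\begin{property}\label{NS}
\begin{itemize}
\item[(a)] $\N S$ is a partial subgroup of $\L$ containing $\N$ and $S$.
\item[(b)] If $G$ is a subgroup of $\L$ contained in $\N S$, then $O^p(G)\subseteq\N$.
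\item[(c)] If $n\in\N$ and $P\leq S_n$, then $P^n\leq PT$.
\end{itemize}
\end{property}

\begin{proof}
Let $g=ns$ and $g'=n's'$ with $n,n'\in\N$ and $s,s'\in S$. By \ref{Tight}(c), $(s^{-1},n^{-1},s,s^{-1})\in\D$, so $g^{-1}=(n^{-1})^ss^{-1}\in\N S$. If $(g,g')\in\D$, then $(n,s,n',s^{-1},s,s')\in\D$ by \ref{Tight}(a),(c), and so
$$gg'=\bigl(n(sn's^{-1})\bigr)(ss')\in\N(ss').$$
This proves (a). For $g\in G$ it also gives $g^j\in\N s^j$ for all $j\geq1$, whence $g^{|S|}\in\N$. So the subgroup $G\cap\N$ contains every $p'$-element of $G$, and (b) holds.

Finally, if $a\in S_n$, then $(a^{-1},n^{-1},a,n)\in\D$ by \ref{Tight}(c). Hence $a^{-1}a^n=(n^{-1})^an\in S\cap\N=T$, which gives (c).
\end{proof}

Applying \ref{NS}(a) to both $\M$ and $\N$, we see that
$$\K:=\M\cap\N\quad\mbox{and}\quad\H:=\M S\cap\N S$$
are partial subgroups of $\L$ with $\K\cup S\subseteq\H$.

\begin{property}\label{Sylow}
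Let $P\in\Delta$ and let $X$ be a $p$-subgroup of $N_\H(P)$. Then there is $k\in\K$ with $P\leq S_k$ and $X^k\leq S$.
\end{property}

\begin{proof}
We use induction on $|S:P|$. If $P=S$, then $XS$ is a $p$-subgroup of $N_\L(S)$. So $X\leq S$ by (L1), and we take $k=\One$.

Suppose $P<S$. Among the elements $a\in\K$ with $P\leq S_a$, which include $\One$, choose one with $|N_S(P^a)|$ maximal. Put
$$Q:=P^a,\qquad R:=N_S(Q),\qquad G:=N_\H(Q),$$
and let $Y$ be a Sylow $p$-subgroup of the group $G$ containing $R$. Since $|R|>|Q|=|P|$, induction applies to $R\in\Delta$ and the $p$-subgroup $N_Y(R)$ of $N_\H(R)$. It yields $b\in\K$ with $R\leq S_b$ and $N_Y(R)^b\leq S$. Now $(a,b)\in\D$ via $P$, so $ab\in\K$ and $P\leq S_{ab}$. As $N_Y(R)$ normalizes $Q$, we have $N_Y(R)^b\leq N_S(Q^b)=N_S(P^{ab})$. The choice of $a$ forces $|N_Y(R)|\leq|R|$, and hence $Y=R$.

Thus $R$ is a Sylow $p$-subgroup of $G$, and $G=O^p(G)R$. Since $a\in\H$, the group $X^a$ is a $p$-subgroup of $G$. By Sylow's theorem, $(X^a)^c\leq R$ for some $c\in O^p(G)$. By \ref{NS}(b), $c$ lies in both $\M$ and $\N$. As $(a,c)\in\D$ via $P$, the element $k:=ac$ has the required properties.
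\end{proof}

\section{Proof of Theorem~\ref{Main}}

By a \textit{factorization} of $g\in\M\N$ we mean a word $(m,n)\in\D\cap(\M\times\N)$ with $mn=g$. We first show how to improve a factorization, and then apply this twice.

\begin{property}\label{Improve}
Let $(m,n)$ be a factorization of $g$. Let $P$ and $A$ be subgroups of $S$ with $S_{(m,n)}\leq P\leq S_m$ and $P\unlhd A$. If $A^m\subseteq\N S$, then $g$ has a factorization $(m',n')$ with $A\leq S_{m'}$.
\end{property}

\begin{proof}
We have $P\in\Delta$, so $A^m$ is defined and is a $p$-subgroup of $N_\L(P^m)$ by \ref{Basic}(b). It lies in $\M S$, because this partial subgroup contains $A$ and $m$. Hence $A^m\leq N_\H(P^m)$, and \ref{Sylow} provides $k\in\K$ with $P^m\leq S_k$ and $(A^m)^k\leq S$. The word $(m,k,k^{-1},n)$ lies in $\D$ via $S_{(m,n)}$, so $(mk,k^{-1}n)$ is a factorization of $g$. As $(m,k)\in\D$ via $P$, we get $A^{mk}=(A^m)^k\leq S$ from \ref{Basic}(c).
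\end{proof}

\begin{property}\label{Split}
Every $g\in\M\N$ has a tight factorization.
\end{property}

\begin{proof}
Choose a factorization $(m,n)$ of $g$ for which $P:=S_{(m,n)}$ has maximal order. Then $P\leq S_g$; put $A:=N_{S_g}(P)$. By \ref{Basic}(b),(c), $A^m=(A^g)^{n^{-1}}$. As $A^g\leq S$, this group lies in the partial subgroup $\N S$. So by \ref{Improve} and \ref{Tight}(b), $g$ has a factorization $(m',n')$ with $A\leq S_{m'}\cap S_g=S_{(m',n')}$. Maximality gives $A=P$, and hence $P=S_g$.
\end{proof}

\begin{property}\label{Frattini}
Every $g\in\M\N$ has a tight factorization $(m,n)$ with $m\in N_\L(T)$.
\end{property}

\begin{proof}
By \ref{Split} we can choose a tight factorization $(m,n)$ of $g$, and we take one for which $P:=S_m$ has maximal order. Put $A:=N_{PT}(P)=N_T(P)P$. Since $\N$ is a partial normal subgroup,
$$A^m=N_T(P)^mP^m\subseteq\N S.$$
By \ref{Improve}, $g$ has a factorization $(m',n')$ with $S_g\leq P\leq A\leq S_{m'}$. It is tight by \ref{Tight}(b). Maximality gives $A=P$, so $PT=P$ and $T\leq S_m$. Then $T^m\subseteq S\cap\N=T$, and thus $T^m=T$.
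\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Part (c) is \ref{Split}. We prove (a) in three steps, and then (b).

\smallskip

\textit{Step 1: $\M\N=\N\M$.} Let $g\in\M\N$, take $(m,n)$ as in \ref{Frattini}, and put $P:=S_{(m,n)}$. Both $P^m$ and $T=T^m$ lie in $S_{m^{-1}}$, so \ref{NS}(c) gives $(P^m)^n\leq P^mT\leq S_{m^{-1}}$. Hence $(m,n,m^{-1},m)\in\D$ via $P$, and $g=(mnm^{-1})m\in\N\M$. Thus $\M\N\subseteq\N\M$. Inversion interchanges these two sets, so they are equal and closed under inversion.

\smallskip

\textit{Step 2: $\M\N$ is a partial subgroup.} Let $g,h\in\M\N$ with $(g,h)\in\D$; we must show that $gh\in\M\N$. If $h\in\N$, take a tight factorization $(m,n)$ of $g$. Then $(m,n,h)\in\D$ by \ref{Tight}(a), and $gh=m(nh)\in\M\N$. By Step~1, the case $h\in\M$ follows on exchanging the roles of $\M$ and $\N$. In general, take a tight factorization $(m',n')$ of $h$. Then $(g,m',n')\in\D$, and $gh=(gm')n'\in\M\N$ by the two cases just treated.

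\smallskip

\textit{Step 3: $\M\N$ is a partial normal subgroup.} Let $g\in\M\N$ and $f\in\L$ with $(f^{-1},g,f)\in\D$, and let $(m,n)$ be a tight factorization of $g$. Apply \ref{Frattini}, with the partial normal subgroup $\L$ in place of $\M$, to $f=f\One\in\L\N$. This gives a tight word $(x,y)$ with $f=xy$, $x\in N_\L(T)$ and $y\in\N$. By \ref{Tight}(a), the word
$$(y^{-1},x^{-1},m,n,x,y)$$
lies in $\D$, say via $P_0,\dots,P_6$, and has product $g^f$. By \ref{NS}(c), $P_3=P_4^{n^{-1}}\leq P_4T\leq S_x$. So the word remains in $\D$ when $(x,x^{-1})$ is inserted between $m$ and $n$, and
$$g^f=\Pi(y^{-1},m^x,n^x,y).$$
All four entries lie in $\M\cup\N\subseteq\M\N$. Hence $g^f\in\M\N$ by Step~2, and (a) is proved.

\smallskip

For (b), put $S_0:=(\M\cap S)(\N\cap S)$, so that $S_0\subseteq(\M\N)\cap S$. By (L1), $S$ is a normal Sylow $p$-subgroup of $G:=N_\L(S)$. So $S_0\unlhd G$, and the images of $\M\cap G$ and $\N\cap G$ in $G/S_0$ are normal $p'$-subgroups. Let $s\in(\M\N)\cap S$, and let $(m,n)$ be a tight factorization of $s$. Then $S_{(m,n)}=S_s=S$, so $m,n\in G$. The image of $s=mn$ in $G/S_0$ is therefore both a $p$-element and a $p'$-element. Hence $s\in S_0$.
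\end{proof}

\begin{remark}
The normality of $\M$ was used only for conjugation by elements of $N_\L(S)$ and by the element $x$ in Step~3. All of these lie in $N_\L(T)$. So the same proof gives the conclusions of Theorem~\ref{Main} when $\M$ is a partial normal subgroup of $N_\L(T)$ rather than of $\L$. This recovers \cite[Theorem~1]{Henke:2021}, which was originally deduced from Theorem~\ref{Main} and the theory of quotient localities.
\end{remark}

\section{Proof of Theorem~\ref{Main2}}

\begin{proof}[Proof of Theorem~\ref{Main2}]
We prove by induction on $l$ that $\N$ is a partial normal subgroup satisfying (a) and (c). The case $l=1$ is trivial. Let $1\leq k<l$, and put $\mathcal{X}:=\N_1\cdots\N_k$ and $\mathcal{Y}:=\N_{k+1}\cdots\N_l$. By induction these are partial normal subgroups for which (c) holds, and so $\mathcal{X}\mathcal{Y}$ is a partial normal subgroup by Theorem~\ref{Main}(a).

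Bracketing shows that $\N\subseteq\mathcal{X}\mathcal{Y}$. Conversely, by Theorem~\ref{Main}(c), each $g\in\mathcal{X}\mathcal{Y}$ is the product of a tight word $(x,y)\in\mathcal{X}\times\mathcal{Y}$. Substitute for $x$ and $y$ the tight words supplied by (c). By \ref{Tight}(a), the result is a tight word in $\N_1\times\dots\times\N_l$ with product $g$. Hence $\N=\mathcal{X}\mathcal{Y}$ and (c) holds, which completes the induction.

By (a), multiplication of partial normal subgroups is associative, and $\N$ is the iterated product of the $\N_i$. This multiplication is commutative by Theorem~\ref{Main}(a), so (b) follows.
\end{proof}

\end{document}
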